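\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Lyapunov function and relaxation time of the rule 184\\ fuzzy cellular automaton for traffic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rule 184 fuzzy cellular automaton is a traffic model whose stationary states on a ring of $N$ sites were classified by Higashi, Satsuma and Tokihiro. Their proof of convergence bounds the relaxation time only by an exponential in $N$.
We show that the model has an explicit local Lyapunov function on its whole state space.
We deduce that, for densities in $[\delta,1-\delta]$, the worst-case relaxation time is of order exactly $N^2/\delta$ for both parities of $N$.
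For odd $N$ we prove that the two-periodic part of the fundamental diagram is metastable: an orbit can stay well inside it for a time of order $N^2$, and no longer.
We also show that local two-periodicity appears at a rate $t^{-1/2}$ independent of $N$, and we classify all shift-invariant stationary distributions on the infinite road.
\end{abstract}

\section{Introduction}

A traffic model is usually judged by its fundamental diagram, the relation between density and flux in stationary states. The diagram describes a road only if these states are reached within the time of observation, so one also needs to know how long transients last.
This question arises both for macroscopic models, which treat traffic as a fluid \cite{LW}, and for microscopic models such as cellular automata (CAs) \cite{NS}.
For the simplest CA model, rule 184, the answer is known. The rule is equivalent to ballistic annihilation \cite{KS}, it relaxes on a ring of $N$ sites in $O(N)$ steps, and its invariant measures on $\Z$ were determined by Belitsky and Ferrari \cite{BeFe}.

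The rule 184 fuzzy CA (FCA184) lies between the two kinds of model. It is the equation
\begin{equation}\label{fca}
\rho_n^{t+1}=(1-\rho_n^t)\rho_{n-1}^t+\rho_n^t\rho_{n+1}^t,\qquad 0\le\rho_n^t\le1 ,
\end{equation}
where $\rho_n^t$ is the density of cars in section $n$ at time $t$.
It comes from the fuzzification of Boolean rules \cite{Cat,Min} and was used for traffic in \cite{HNST,HST}.
Betel and Flocchini \cite{BF} proved that on a ring every state with values in $(0,1)$ converges, to a two-periodic state if $N$ is even and to a uniform state if $N$ is odd.
Higashi, Satsuma and Tokihiro \cite{HST} found all stationary states on a ring and determined their stability. They showed that the fundamental diagram is the region
\begin{equation}\label{region}
s(1-s)\le Q\le\min[s,1-s]
\end{equation}
in the plane of density $s$ and flux $Q$ for even $N$, and lies on the boundary of this region for odd $N$.
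On the basis of simulations they suggested that the interior is metastable for odd $N$, and related it to synchronized flow \cite{KR}.
Other work on fuzzy CAs treats vector-valued extensions \cite{NWFW} and other rules \cite{YT}.

These results do not give the time scale. For $N=2M$ and values in $[\delta,1-\delta]$, the argument of \cite{HST} reduces the oscillation by a factor $1-\delta^{M-1}$ in $M-1$ steps. This guarantees relaxation only after a time of order $N\delta^{1-M}$. We know of no better bound in the literature, and of no proof of the metastability.

In this article we settle both points. The main tool is the function
\[
\frac1N\sum_{n=1}^N\Big\{3(\rho_n-s)^2-\max[\rho_{n+1}-\rho_n,0]^2\Big\},
\]
which we show to be non-increasing along every orbit, with an explicit dissipation term.
Section 2 fixes the notation. In Section 3 we prove this inequality (Theorem \ref{thL}) and show that the worst-case relaxation time lies between two absolute multiples of $N^2/\delta$ (Theorem \ref{thR}). We then prove that the lifetime of the metastable states is of order $N^2$ (Theorem \ref{thM}), and treat states which contain $0$ or $1$.
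Section 4 extends the classification of stationary states to the infinite road (Theorem \ref{thZ}). Section 5 contains concluding remarks.

\section{Rule 184 fuzzy CA}

Until Section 4, states are sequences on $\Z$ with period $N\ge3$, and $\av f=N^{-1}\sum_{n=1}^Nf_n$. We often omit $t$ and mark the next time step by a prime. We write $z^\pm=\max[\pm z,0]$ and
\[
e_n=\rho_{n+1}-\rho_n,\qquad d_n=\rho_{n+1}-\rho_{n-1},\qquad w_n=\rho_n(1-\rho_n)d_n^2 .
\]
With the flux $j_n=\rho_n(1-\rho_{n+1})$, equation \eqref{fca} reads $\rho_n'=\rho_n+j_{n-1}-j_n$. Hence $s=\av\rho$ is conserved. The average flux $J=\av j$ satisfies $J\le\min[s,1-s]$ and
\begin{equation}\label{cov}
J-s(1-s)=-\av{(\rho_n-s)(\rho_{n+1}-s)} .
\end{equation}

The stationary states found in \cite{HST} are travelling waves of three kinds:
\begin{itemize}
\item \emph{two-periodic} states, $d_n\equiv0$, which include the uniform states;
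\item \emph{free flow} states, $\rho_n\rho_{n+1}\equiv0$;
\item \emph{anti-free flow} states, $(1-\rho_n)(1-\rho_{n+1})\equiv0$.
\end{itemize}
The map $\rho_n\mapsto1-\rho_{-n}$ commutes with the time evolution and exchanges the last two kinds.

For a sequence $f$ put $P_nf=(1-\rho_n)f_{n-1}+\rho_nf_{n+1}$, so that $\rho_n'=P_n\rho$. We shall use the covariance formula
\begin{equation}\label{var}
P_n(fg)-(P_nf)(P_ng)=\rho_n(1-\rho_n)(f_{n+1}-f_{n-1})(g_{n+1}-g_{n-1}).
\end{equation}

Call $(n,t)$ an \emph{even point} or an \emph{odd point} according to the parity of $n+t$. The value at any point with $t>0$ is an average of two earlier values at points of the same parity. Thus each parity class obeys a maximum principle.
Let $I_i^t$ $(i=0,1)$ be the smallest interval containing all $\rho_n^t$ with $n+t\equiv i \pmod 2$. As observed in \cite{HST}, $I_i^{t+1}\subset I_i^t$. The \emph{oscillation}
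\[
\omega^t=\max\big[\,|I_0^t|,\,|I_1^t|\,\big]
\]
is therefore non-increasing, and it vanishes exactly on two-periodic states. For odd $N$ we have $I_0^t=I_1^t$.

Finally, define the height $h$ by $h_0^0=0$, $h_n^t-h_{n-1}^t=\rho_n^t$ and $h_n^{t+1}=h_n^t-j_n^t$. For a reference density $\theta$ put $H_n^t=h_n^t-\theta n+\theta(1-\theta)t$. Since
\[
P_nH-H_n=\rho_n(\rho_{n+1}-\theta)-(1-\rho_n)(\rho_n-\theta)=\theta(1-\theta)-j_n+(\rho_n-\theta)^2,
\]
we have
\begin{equation}\label{height}
H_n'=P_nH-(\rho_n-\theta)^2 .
\end{equation}

\section{Relaxation to stationary states of FCA184}

\subsection{A Lyapunov function}

Let $\sigma^2=\av{(\rho-s)^2}$ and
\[
\LL=3\sigma^2-\av{(e^+)^2}.
\]

\begin{Theorem}\label{thL}
Every state in $[0,1]^N$ satisfies $\sigma^2\le\LL\le3\sigma^2$ and
\begin{equation}\label{Hthm}
\LL'\le\LL-(2-\sqrt2)\av w .
\end{equation}
\end{Theorem}

The origin of $\LL$ is as follows; this remark is not used in the proofs. In a moving frame, the values $x,y$ of the two parity classes formally obey $x_t=yx_z$, $y_t=xy_z$ at long wavelengths. The conserved densities $(f(x)+g(y))/(y-x)$ of this linearly degenerate system are classical (for entropies of such systems see \cite{Serre}). Up to a constant, $\LL$ is the lattice average of one of them, $x^2+xy+y^2$, corrected by $-\frac12\av{e|e|}$. The correction plays the role of Glimm's interaction functional \cite{Glimm}.

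We prepare two lemmas. Put $a_n=(1-\rho_n)d_n$, $b_n=\rho_nd_n$, $\Phi(z)=(z^+)^2$ and
\[
\Gamma_n=\Phi(a_n+b_{n+1}-e_n)-\Phi(a_n-e_n)-\Phi(b_{n+1}-e_n)+\Phi(-e_n).
\]
From $\rho_n'=\rho_{n+1}-a_n$ and $\rho_{n+1}'=\rho_n+b_{n+1}$ we get
\begin{equation}\label{args}
a_n+b_{n+1}-e_n=e_n',\qquad a_n-e_n=\rho_n-\rho_n',\qquad b_{n+1}-e_n=\rho_{n+1}'-\rho_{n+1}.
\end{equation}

\begin{Lemma}\label{lem1}
$\LL'-\LL=-2\av w-\av\Gamma$.
\end{Lemma}

\begin{proof}
By \eqref{var}, $(\rho_n')^2=P_n(\rho^2)-w_n$. Averaging, and using $\rho_{n+1}^3-\rho_n^3=e_n^3+3\rho_n\rho_{n+1}e_n$, we find
\begin{equation}\label{sq}
\av{(\rho')^2}-\av{\rho^2}=\av{\rho_n\rho_{n+1}e_n}-\av w=-\tfrac13\av{e^3}-\av w .
\end{equation}
Next, $\rho_n'-\rho_n=-(1-\rho_n)e_{n-1}+\rho_ne_n$ and $e_{n-1}+e_n=d_n$. Hence
\[
(\rho_n'-\rho_n)^2=(1-\rho_n)e_{n-1}^2+\rho_ne_n^2-w_n,
\]
and the average of this expression is $\av{e^2}-\av{e^3}-\av w$. Now \eqref{args} and $\Phi(z)+\Phi(-z)=z^2$ give
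\begin{align*}
\av{\Phi(e')}&=\av\Gamma+\av{(\rho'-\rho)^2}-\av{\Phi(-e)}\\
&=\av\Gamma+\av{\Phi(e)}-\av{e^3}-\av w .
\end{align*}
Subtracting this from three times \eqref{sq} cancels the cubic terms and proves the lemma.
\end{proof}

\begin{Lemma}\label{lem2}
If $\Gamma_n<0$, then one of the following holds:
\begin{itemize}
\item[(a)] $d_n>0>d_{n+1}$ and $\rho_n'<\rho_n$;
\item[(b)] $d_n<0<d_{n+1}$ and $\rho_{n+1}'>\rho_{n+1}$.
\end{itemize}
In both cases $-\Gamma_n\le2\sqrt{w_nw_{n+1}}$.
\end{Lemma}

\begin{proof}
As an oriented integral,
\[
\Gamma_n=2\int_0^{a_n}\!\!\int_0^{b_{n+1}}\mathbf 1[\xi+\zeta>e_n]\,d\zeta\,d\xi .
\]
So $\Gamma_n<0$ forces $a_n$ and $b_{n+1}$ to have opposite signs.
If $a_n>0>b_{n+1}$, the integrand vanishes unless $\xi>e_n$. Hence $a_n>e_n$, which gives (a) by \eqref{args}, and
\begin{equation}\label{ca}
-\Gamma_n\le2(a_n-e_n)|b_{n+1}| .
\end{equation}
If $a_n<0<b_{n+1}$, we obtain in the same way (b) and
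\begin{equation}\label{cb}
-\Gamma_n\le2|a_n|(b_{n+1}-e_n).
\end{equation}

Put $A=(1-\rho_n)\rho_{n+1}$ and $B=\rho_n(1-\rho_{n+1})$. Then $A-B=e_n$ and $AB\,d_n^2d_{n+1}^2=w_nw_{n+1}$. It therefore suffices to show that $-\Gamma_n\le2\min[A,B]\,|d_nd_{n+1}|$.

The area of the rectangle of integration is $A|d_nd_{n+1}|$, which settles the case $e_n\le0$. Let $e_n>0$, so that $B<A$.
In case (a) we have $d_n\le\rho_{n+1}$, and so
\[
(a_n-e_n)\rho_{n+1}\le(A-e_n)d_n=Bd_n .
\]
In case (b) we have $d_{n+1}\le1-\rho_n$, and so
\[
(b_{n+1}-e_n)(1-\rho_n)\le(A-e_n)d_{n+1}=Bd_{n+1}.
\]
Inserting these in \eqref{ca} and \eqref{cb} gives $-\Gamma_n\le2B|d_nd_{n+1}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thL}]
Since $e_n^+\le(\rho_{n+1}-s)^++(\rho_n-s)^-$, we have $\av{(e^+)^2}\le2\sigma^2$. This gives the bounds on $\LL$.

Call the bond $(n,n+1)$ bad if $\Gamma_n<0$. By Lemma \ref{lem2} it has one end $n_+$ with $d>0$ and one end $n_-$ with $d<0$, and
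\[
-\Gamma_n\le2\sqrt{w_{n_+}w_{n_-}}\le\sqrt2\,w_{n_+}+\tfrac1{\sqrt2}\,w_{n_-}.
\]
Consider a site $m$ with $d_m>0$. Its right bond can be bad only if $\rho_m'<\rho_m$, and its left bond only if $\rho_m'>\rho_m$. So it belongs to at most one bad bond. A site with $d_m<0$ belongs to at most two.
Thus each $w_m$ is counted with total weight at most $\sqrt2$, and $-\av\Gamma\le\sqrt2\av w$. Lemma \ref{lem1} now gives \eqref{Hthm}.
\end{proof}

On the two-periodic state with values $s\pm\chi$ we have $\LL=\chi^2=J-s(1-s)$. Hence, along an orbit converging to a two-periodic state, $\LL$ decreases exactly to the height of the limit above the parabola in \eqref{region}.

\subsection{Relaxation time}

Throughout, $0<\delta<\frac12$ and $\kappa=\delta(1-\delta)$. The set $[\delta,1-\delta]^N$ is invariant. Let $T(N,\delta)$ be the least $T$ such that $\omega^T\le\omega^0/2$ for every initial state in this set.

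\begin{Theorem}\label{thR}
For every initial state in $[\delta,1-\delta]^N$ there are $\alpha_0,\alpha_1$, equal if $N$ is odd, such that for all $n$ and $t$
\begin{equation}\label{exp}
|\rho_n^t-\alpha_{(n+t)\bmod2}|\le\omega^t\le2^{-\lfloor\kappa t/(21N^2)\rfloor}\,\omega^0 .
\end{equation}
The time scale is optimal in both $N$ and $\delta$: for $N\ge12$,
\begin{equation}\label{two}
\frac{N^2}{240\,\kappa}\le T(N,\delta)\le\frac{21N^2}{\kappa}.
\end{equation}
\end{Theorem}

Theorem \ref{thL} alone does not give this, because $\LL$ need not be small when $\omega$ is small. The next lemma closes the gap with a second Lyapunov function, which is available when the two classes are well separated.

\begin{Lemma}\label{lem3}
For every initial state in $[0,1]^N$, $\ \sum_{t\ge0}\av{w^t}\le21(\omega^0)^2$.
\end{Lemma}

\begin{proof}
Write $\omega=\omega^0$. We may assume $\omega>0$, since otherwise $w^t\equiv0$. Let $g\ge0$ be the distance between $I_0^0$ and $I_1^0$.

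Suppose first that $g<2\omega$. All initial values lie in an interval of length $4\omega$, so $\LL^0\le3\sigma^2\le12\omega^2$. Summing \eqref{Hthm} and using $\LL\ge0$ gives the claim, because $12/(2-\sqrt2)<21$.

Now let $g\ge2\omega$; then $N$ is even. Let $X$ be the lower and $Y$ the upper of the two intervals, with midpoints $x_0$ and $y_0$. At all times the values alternate between $X$ and $Y$ along the ring. On $X\times Y$ put
\[
f(x,y)=\frac{|z|^2}{y-x},\qquad z=(x-x_0,\,y-y_0).
\]
There $|z|\le\omega/\sqrt2$ and $g\le y-x\le2g$. The second derivative of $f$ in a direction $\zeta=(\zeta_1,\zeta_2)$ is
\[
\frac2{y-x}\Big|\zeta-\frac{\zeta_2-\zeta_1}{y-x}\,z\Big|^2\ge\frac1g\Big(1-\frac\omega g\Big)^2|\zeta|^2\ge\frac{|\zeta|^2}{4g}.
\]
Hence $f-(x^2+y^2)/(8g)$ is convex. Define
\[
\mathcal E=\sum_{m:\ \rho_m\in X}f(\rho_m,\rho_{m+1}),\qquad 0\le\mathcal E\le\frac{N\omega^2}{4g},
\]
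where the sum runs over one period.

We have $\rho_n'\in X$ exactly when $\rho_n\in Y$. For such $n$, \eqref{fca} gives
\[
(\rho_n',\rho_{n+1}')=(1-\rho_n)(\rho_{n-1},\rho_n)+\rho_{n+1}(\rho_{n+1},\rho_{n+2})+(\rho_n-\rho_{n+1})(\rho_{n+1},\rho_n).
\]
This is a convex combination of three points of $X\times Y$. With these weights the two coordinates have variances $w_n$ and $w_{n+1}$. Jensen's inequality therefore yields
\begin{align*}
f(\rho_n',\rho_{n+1}')\le{}&(1-\rho_n)f(\rho_{n-1},\rho_n)+\rho_{n+1}f(\rho_{n+1},\rho_{n+2})\\
&+(\rho_n-\rho_{n+1})f(\rho_{n+1},\rho_n)-\frac{w_n+w_{n+1}}{8g}.
\end{align*}
Sum over $n$ with $\rho_n\in Y$, and let
\[
S=\sum_{\rho_m\in X}(\rho_m-x_0)^2+\sum_{\rho_n\in Y}(\rho_n-y_0)^2 .
\]
The first two terms give $\sum_{\rho_m\in X}(1-e_m)f(\rho_m,\rho_{m+1})=\mathcal E-S$, and the third gives $S$. Thus $\mathcal E'\le\mathcal E-N\av w/(8g)$, and $\sum_t\av{w^t}\le2\omega^2$.
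\end{proof}

\begin{proof}[Proof of Theorem \ref{thR}]
The largest and smallest values of a parity class lie on one cycle of the map $n\mapsto n+2$ modulo $N$, and are joined by two arcs of this cycle. Hence $N\av{|d|}\ge2\omega$, and
\[
\av w\ge\kappa\av{|d|}^2\ge4\kappa\,\omega^2/N^2 .
\]
As $\omega^t$ is non-increasing, Lemma \ref{lem3} gives
\[
4\kappa(T+1)(\omega^T)^2\le21N^2(\omega^0)^2 .
\]
So $\omega^T\le\omega^0/2$ for $T=\lfloor21N^2/\kappa\rfloor$. This is the upper bound in \eqref{two}. Iterating it and taking $\alpha_i\in\bigcap_tI_i^t$ gives \eqref{exp}.

For the lower bound let $T=T(N,\delta)$, $\delta<\theta<\frac12$ and $k=2\pi/N$. Take $\rho_n^0=\theta+\epsilon\cos kn$. As $\epsilon\to+0$,
\[
\rho_n^T=\theta+\epsilon\,\mathrm{Re}(\lambda^Te^{ikn})+O(\epsilon^2),\qquad\lambda=(1-\theta)e^{-ik}+\theta e^{ik}.
\]
Each parity class contains at least six equally spaced phases $kn$. Hence $\omega^T\ge\sqrt3\,\epsilon|\lambda|^T-O(\epsilon^2)$, while $\omega^0\le2\epsilon$. It follows that $|\lambda|^{2T}\le\frac13$. On the other hand,
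\[
|\lambda|^{2T}=\big(1-4\theta(1-\theta)\sin^2k\big)^T\ge1-4T\theta(1-\theta)k^2 .
\]
Thus $T\ge N^2/(24\pi^2\theta(1-\theta))$. Let $\theta\to\delta$ and note that $24\pi^2<240$.
\end{proof}

Two features of the stationary states appear much earlier than time $N^2$. The state first becomes locally two-periodic, whatever the size and parity of $N$. Then, on the time scale $N$, the time-averaged flux approaches the region \eqref{region}.

\begin{Proposition}\label{prop1}
(i) For every initial state in $[\delta,1-\delta]^N$,
\begin{equation}\label{local}
\av{|d^t|}^2\le\frac4{3\kappa(t+1)} .
\end{equation}
(ii) For every initial state in $[0,1]^N$ and every $T\ge1$,
\[
s(1-s)\Big(1-\frac NT\Big)\le\frac1T\sum_{t=0}^{T-1}J^t\le\min[s,1-s].
\]
\end{Proposition}

\begin{proof}
(i) From \eqref{fca}, $d_n'=(1-\rho_{n-1})d_{n-1}+\rho_{n+1}d_{n+1}$. Hence $\av{|d|}$ is non-increasing. Since $\LL^0\le\frac34$, Theorem \ref{thL} gives
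\[
(t+1)\kappa\av{|d^t|}^2\le\sum_{\tau\le t}\av{w^\tau}\le\frac{3}{4(2-\sqrt2)}<\frac43 .
\]
(ii) Only the lower bound needs proof. Take $\theta=s$, so that $H$ is periodic. By \eqref{height}, $\max_nH_n^t$ is non-increasing. Therefore
\[
\sum_{t<T}\big(s(1-s)-J^t\big)=\av{H^T}-\av{H^0}\le\max H^0-\min H^0 .
\]
The right-hand side is at most $\sum_{n=1}^N(\rho_n^0-s)^+\le Ns(1-s)$.
\end{proof}

The power of $t$ in \eqref{local} cannot be improved uniformly in $N$. For even $N$ there is an exact solution equal to $\frac12$ at odd points and to $\frac12+\frac14\cos^t(2\pi/N)\cos(2\pi n/N)$ at even points. For $N$ of order $\sqrt t$ it has $\av{|d^t|}$ of order $t^{-1/2}$.

\subsection{Lifetime of the two-periodic part for odd $N$}

The lower bound in Theorem \ref{thR} uses perturbations of vanishing amplitude. Metastability is a stronger property: the flux should stay a fixed distance above the parabola.

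\begin{Theorem}\label{thM}
There are absolute constants $c_0>0$ and $N_0$ such that the following holds for all odd $N\ge N_0$.
\begin{itemize}
\item[(i)] Some initial state in $[\frac14,\frac34]^N$ satisfies $J^t\ge s(1-s)+\frac1{600}$ for $0\le t\le c_0N^2$.
\item[(ii)] Every initial state in $[\frac14,\frac34]^N$ satisfies $|J^t-s(1-s)|\le\frac1{1024}$ for $t\ge336N^2$.
\end{itemize}
\end{Theorem}

All these states also satisfy $J^t\le\min[s,1-s]-\frac1{16}$. So the orbit in (i) stays away from the whole boundary of \eqref{region}, and hence from the stationary diagram for odd $N$.

Put $u_n=\rho_n-\frac12$. For $1\le n\le N$ we choose
\begin{equation}\label{init}
u_n^0=\begin{cases}0&n\text{ even},\\ \frac14&n\text{ odd},\ n\le2N/3,\\ -\frac14&n\text{ odd},\ n>2N/3,\end{cases}
\end{equation}
and extend periodically. Then $|u_n^t|\le\frac14$ for all $n,t$. Note that translation by $N$ exchanges even and odd points.

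We use the height $H$ with $\theta=\frac12$. It satisfies $H_n-H_{n-1}=u_n$ and
\begin{equation}\label{H2}
H_n'=P_nH-u_n^2=H_n+\tfrac12(u_{n+1}-u_n)+u_nu_{n+1}.
\end{equation}
Let $\ell=N/48$. Below, $N$ is large and all $O(\cdot)$ constants are absolute. From \eqref{init},
\begin{equation}\label{hill}
H_n^0=4\ell-\tfrac18|n-2N/3|+O(1)\quad(0\le n\le N),\qquad H_N^t-H_0^t=2\ell+O(1).
\end{equation}
So $H^0$ is a hill, whose top we take to be $K=\{n:|n-2N/3|\le4\ell\}$. The idea is that the hill keeps the even points in $K$ almost exactly at density $\frac12$. This suppresses the nonlinear term in \eqref{H2}, so that the hill can decay only diffusively.

Put
\[
\eta=\frac{15}\ell,\qquad r=\lfloor\ell\rfloor,\qquad R=\lfloor\ell/8\rfloor,\qquad\gamma=\frac1{2r^2}+\frac{2\eta}r .
\]
Since $\eta$ and $1/R$ are $O(N^{-1})$ and $\gamma=O(N^{-2})$, we can fix $c_0>0$ such that $t_*=c_0N^2$ satisfies, for all large $N$,
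\begin{equation}\label{c0}
\frac{t_*}{4\ell}\le\frac\ell8,\qquad\gamma t_*\le\frac14,\qquad t_*\Big(\frac1{4R}+\frac\eta4\Big)\le\frac\ell{16}.
\end{equation}
We shall prove the following by induction on $t\le t_*$:
\begin{equation}
H_0^\tau\le\frac\ell8\quad\text{and}\quad H_n^\tau\ge H_n^0-\frac\ell8\qquad(n\in K,\ 0\le\tau\le t).\tag{A$_t$}
\end{equation}

\begin{Lemma}\label{lem4}
Assume (A$_t$) with $t\le t_*$. Then $|u_n^\tau|\le\eta$ at every even point with $\tau\le t$ and $n$ within distance one of $K$.
\end{Lemma}

\begin{proof}
Put $V=|u|$, $\Lambda^\tau=3\ell+\tau/(4\ell)$ and
\[
Z_n=V_n\Big(\frac\ell2V_n+H_n-\Lambda\Big).
\]
We claim that $Z_n^\tau\le3$ at all even points with $0\le n\le N$ and $\tau\le t$.
For $n=0$ and $n=N$ the bracket is negative, by (A$_t$) and \eqref{hill}. For $\tau=0$ and $0<n<N$ we have $V_n=0$.

Now let $(n,\tau+1)$ be even with $0<n<N$ and $\tau+1\le t$, and suppose the claim holds at time $\tau$. We may assume $Z_n'>0$. Then both factors of $Z_n'$ are positive. Since $V_n'\le v:=P_nV$,
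\[
Z_n'\le v\Big(\frac\ell2v+H_n'-\Lambda'\Big).
\]
If $v\le1/(4\ell)$, this is at most $3$, because $H_n'\le H_0'+N/4\le\ell/8+12\ell$ and $\Lambda'\ge3\ell$.

Let $v>1/(4\ell)$, and write $\Delta f=f_{n+1}-f_{n-1}$. By \eqref{var} and \eqref{H2}, the right-hand side equals
\[
P_nZ-\rho_n(1-\rho_n)\Big\{\frac\ell2(\Delta V)^2+\Delta V\,\Delta H\Big\}-v\Big(u_n^2+\frac1{4\ell}\Big).
\]
The expression in braces is at least $-(\Delta H)^2/(2\ell)$. Moreover $v\ge\frac14V_{n+1}\ge u_{n+1}^2$, so
\[
(\Delta H)^2=(u_n+u_{n+1})^2\le2u_n^2+2v .
\]
Using $\rho_n(1-\rho_n)\le\frac14$ we obtain
\[
Z_n'\le P_nZ+\frac{u_n^2+v}{4\ell}-v\Big(u_n^2+\frac1{4\ell}\Big)=P_nZ+u_n^2\Big(\frac1{4\ell}-v\Big)\le3 .
\]
This proves the claim.

Within distance one of $K$, (A$_t$), \eqref{hill} and \eqref{c0} give $H_n^\tau-\Lambda^\tau\ge\ell/4-O(1)\ge\ell/5$. Hence $V_n^\tau\le15/\ell$ at the even points there.
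\end{proof}

\begin{Lemma}\label{lem5}
Assume (A$_t$) with $t\le t_*$. For $\tau\le t$ we have $u_n^\tau u_{n+1}^\tau\le\eta/4$ for all $n$, and $|u_n^\tau u_{n+1}^\tau|\le\eta/4$ for $n\in K$.
\end{Lemma}

\begin{proof}
Every bond has one even and one odd end, so the second assertion follows from Lemma \ref{lem4}.

Let $n_1$ and $n_2$ be integers nearest to $2N/3-2\ell$ and $2N/3+2\ell$. On the window $|n-n_1|\le r$, which lies in $K$, compare the values at odd points with
\[
\beta_n^\tau=\frac14-\frac{(n-n_1)^2}{2r^2}-\gamma\tau .
\]
We have $u\ge\beta$ at the odd points with $\tau=0$, and also at the two ends of the window. If $(n,\tau+1)$ is an odd point inside the window, then $(n,\tau)$ is even and $|u_n^\tau|\le\eta$. Hence
\[
P_n\beta^\tau=\beta_n^\tau-\frac1{2r^2}-\frac{2(n-n_1)u_n^\tau}{r^2}\ge\beta_n^{\tau+1}.
\]
As $u_n'=P_nu$, induction gives $u\ge\beta$ at all odd points of the window up to time $t$. By \eqref{c0}, $u_{n_1}^\tau\ge0$ whenever $(n_1,\tau)$ is odd. The same argument for $-u$ shows that $u_{n_2}^\tau\le0$ whenever $(n_2,\tau)$ is odd.

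Consider the odd points with $n_1-N\le n\le n_1$. Their initial values are $0$ or $\frac14$, and their values at $n_1$ are non-negative. Their values at $n_1-N$ are values of even points at $n_1$, so they are at least $-\eta$. By the maximum principle, $u\ge-\eta$ at all these points.

Next consider the even points with $n_2-N\le n\le n_2$. Their initial values are $0$ or $-\frac14$, and their values at $n_2$ are at most $\eta$. Their values at $n_2-N$ are values of odd points at $n_2$, so they are non-positive. Hence $u\le\eta$ at all these points.

Thus on a bond inside $[n_2-N,n_1]$ one value is at least $-\eta$, the other is at most $\eta$, and both have modulus at most $\frac14$. Their product is at most $\eta/4$. The remaining bonds of the ring lie in $[n_1,n_2]\subset K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thM}]
(i) The statement (A$_0$) is trivial. Assume (A$_t$) with $t+1\le t_*$. Let $\bar H$ be the average of $H$ over a block of $R$ consecutive sites. Then $|H_n-\bar H|\le R/4$ on the block. By \eqref{H2}, $\bar H'-\bar H$ differs from the block average of $u_nu_{n+1}$ by at most $1/(4R)$.

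Apply Lemma \ref{lem5} to a block containing $0$ and, for $n\in K$, to a block in $K$ containing $n$. We find that both $H_0^{t+1}-H_0^0$ and $H_n^0-H_n^{t+1}$ are at most
\[
\frac R2+(t+1)\Big(\frac1{4R}+\frac\eta4\Big)\le\frac\ell8 .
\]
This is (A$_{t+1}$). So Lemma \ref{lem5} applies for all $t\le t_*$. By \eqref{hill}, $\av u=\frac1{24}+O(N^{-1})$, and \eqref{cov} gives
\[
J^t-s(1-s)=\av u^2-\av{u_n^tu_{n+1}^t}\ge\frac1{576}-O(N^{-1})\ge\frac1{600}.
\]

(ii) Here $\kappa=\frac3{16}$ and $\omega^0\le\frac12$. By \eqref{exp}, $\omega^t\le\frac1{16}$ for $t\ge336N^2$. For odd $N$, \eqref{cov} gives $|J-s(1-s)|\le\sigma^2\le\omega^2/4$.
\end{proof}

\subsection{States with $0$ or $1$}

It remains to connect a general initial state with Theorem \ref{thR}. Call a site \emph{fractional} if $0<\rho_n<1$. The next proposition is a finite-time form of the classification in \cite{HST}. Its first case rests on the max-plus form of the Burgers CA \cite{NT}.

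\begin{Proposition}\label{prop2}
If no two adjacent sites are simultaneously fractional at any of the times $0,\dots,N-1$, then $\rho^{N-1}$ is a free flow or anti-free flow state. Otherwise $\rho^t\in(0,1)^N$ for all $t\ge4N$.
\end{Proposition}

\begin{proof}
In the first case $j_n=\min[\rho_n,1-\rho_{n+1}]$ at these times, that is, $h_n'=\max[h_{n-1},h_{n+1}-1]$. Hence
\[
h_n^t=\max_{0\le k\le t}\big[h^0_{n-t+2k}-k\big]\qquad(t\le N).
\]
By symmetry we may assume $s\le\frac12$. Then $h^0_{m+2N}-N\le h_m^0$, so for $t=N$ the term $k=N$ may be dropped. This gives $h_n^N=h_{n-1}^{N-1}$, which means that $\rho_n\rho_{n+1}=0$ at time $N-1$.

In the second case, label the two fractional sites $0$ and $N-1$. By \eqref{fca} they remain fractional forever. Fix $\epsilon\in\{0,1\}$ and replace every fractional value by $\epsilon$. Let the resulting Boolean state $\xi$ evolve by rule 184 on the sites $1,\dots,N-2$, with the two end values frozen at $\epsilon$.

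We claim that $\xi_n=\rho_n$ whenever $\rho_n\in\{0,1\}$, at all later times. Indeed, $\rho_n'$ is the expectation of rule 184 applied to independent Bernoulli variables with means $\rho_{n-1},\rho_n,\rho_{n+1}$. By induction the triple $(\xi_{n-1},\xi_n,\xi_{n+1})$ has positive probability. So $\rho_n'\in\{0,1\}$ forces $\xi_n'=\rho_n'$.

For $\epsilon=0$ no car enters and the exit is free. After $\tau$ steps, the $k$th car from the front has either left or is at a position at least $\tau+3-2k$. This follows by induction on $\tau$, since a car either advances or stands directly behind its predecessor. Hence $\xi\equiv0$ after $3N$ steps. By symmetry, $\xi\equiv1$ after $3N$ steps for $\epsilon=1$. No site can then have $\rho_n\in\{0,1\}$.
\end{proof}

Together with Theorem \ref{thR} this gives the following.

\begin{Corollary}
Every orbit in $[0,1]^N$ either is exactly a free flow or anti-free flow wave from time $N-1$ on, or converges exponentially to a single two-periodic wave. In the second case \eqref{exp} holds with time counted from $4N$ and any $\delta\in(0,\frac12)$ such that $\rho^{4N}\in[\delta,1-\delta]^N$.
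\end{Corollary}

\section{FCA184 on the infinite road}

Theorem \ref{thL} is local and its constant does not depend on $N$, so it can be used on $\Z$. The following result extends the classification on rings \cite{HST}, and the shift-invariant part of the Boolean classification \cite{BeFe}.

\begin{Theorem}\label{thZ}
Let $\mu$ be a probability measure on $[0,1]^\Z$ which is invariant under the shift and under \eqref{fca}. Then $\mu$-almost every state is two-periodic, free flow or anti-free flow. Conversely, every shift-invariant measure carried by these states is invariant under \eqref{fca}.
\end{Theorem}

\begin{proof}
The converse holds because the time evolution acts as a shift on each of the three families, and as either shift on two-periodic states, which include all states lying in both of the other families.

For the direct part, put $F=3\rho_0^2-(e_0^+)^2$. Apply \eqref{Hthm} to the periodic repetition of $\rho_1,\dots,\rho_N$. After one step it agrees with the true evolution at the sites $2,\dots,N-1$. Taking expectations and using conservation of $s$, we get
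\[
(2-\sqrt2)\,\mathbb E\,w_0\le\mathbb EF-\mathbb EF'+O(N^{-1})=O(N^{-1}).
\]
Hence almost surely $w_n^t=0$ for all $n$ and $t$. In particular, the two neighbours of a fractional site have equal values. So a state with two adjacent fractional sites is two-periodic. In every other state $j_n=\min[\rho_n,1-\rho_{n+1}]$ for all $n$.

We now adapt the annihilation argument of \cite{KS,BeFe}. Put $q_n=\rho_n+\rho_{n+1}-1$, so that $q_n'=q_n+j_{n-1}-j_{n+1}$. When the flux is given by the minimum, $j_{n-1}=1-\rho_n-q_{n-1}^-$ and $j_{n+1}=\rho_{n+1}-q_{n+1}^+$. Hence
\[
q_n'=q_{n+1}^+-q_{n-1}^- .
\]
This also holds in a two-periodic state, where $q$ is constant. Since
\[
|q_n'|=q_{n+1}^++q_{n-1}^--2\min[q_{n+1}^+,q_{n-1}^-]
\]
and $\mathbb E|q_0'|=\mathbb E|q_0|$, the minimum vanishes almost surely for all $n$ and $t$.

Thus positive values of $q$ move to the left and negative values move to the right, without change, and they never meet. Consequently there are no $m<n$ of equal parity with $q_m<0<q_n$. By Poincar\'e recurrence for the shift by two, a positive value on a sublattice almost surely recurs arbitrarily far to the right. So $q$ does not change sign on the even sites, nor on the odd sites.

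Suppose that $q\ge0$ on one sublattice and $q\le0$ on the other. Then $d_n=q_n-q_{n-1}$ does not change sign on either sublattice. So $\rho$ is monotone on each, and hence almost surely constant on each by recurrence. The state is two-periodic.

Otherwise $q\le0$ everywhere or $q\ge0$ everywhere. If the state is not two-periodic, one of any two adjacent values is $0$ or $1$. Then $q_n\le0$ implies $\rho_n\rho_{n+1}=0$, and $q_n\ge0$ implies $(1-\rho_n)(1-\rho_{n+1})=0$.
\end{proof}

The estimate \eqref{local} also carries over. The values $d_n^t$ in a window of length $L$ depend on only $L+2t+2$ initial values, which we may repeat periodically. Hence every initial state in $[\delta,1-\delta]^\Z$ satisfies
\[
\limsup_{L\to\infty}\ \sup_m\ \frac1L\sum_{n=m+1}^{m+L}|\rho_{n+1}^t-\rho_{n-1}^t|\le\frac2{\sqrt{3\kappa(t+1)}} .
\]

\section{Concluding remarks}

We have found a local Lyapunov function for FCA184 and used it to determine how the stationary states are approached. For densities bounded away from $0$ and $1$, local two-periodicity appears in a time independent of $N$, the time-averaged flux approaches the region \eqref{region} in a time $O(N)$, and the final state is reached on the time scale $N^2$. The last scale is optimal.

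This also accounts for the dependence of the fundamental diagram on the parity of $N$. An odd ring can carry a flux well inside the two-periodic part for a time of order $N^2$, after which it falls to the parabola. On the infinite road the three families of travelling waves carry all shift-invariant stationary distributions.

Some questions remain. We have not optimized the numerical constants. For even $N$, $\LL$ bounds the amplitude of the limiting two-periodic state from above, but we have no formula for this amplitude in terms of the initial state. Stationary distributions on $\Z$ which are not shift-invariant, such as those describing the tail of a jam, are not covered by Theorem \ref{thZ}.

\end{document}
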